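\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[DIV13]{typearea}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Open ASEP, duality and hidden reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Markov dual for ASEP with two reservoirs, for arbitrary positive boundary rates and bond conductances. The dual is a dynamic ASEP with moving endpoints. When the reservoirs drive the current against the bias, the dual is finite, absorbing, and reversible until it is absorbed. The generator of open ASEP then has real spectrum, and its current obeys Ohm's law for an explicit network. We find the exact threshold beyond which the spectrum can fail to be real. Finally, for weak asymmetry and current against the bias, we determine the limit of every low-lying eigenvalue.
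\end{abstract}

\maketitle

\section{Introduction}

Our first result (Theorem \ref{thm.duality}) is a Markov duality for open ASEP, the asymmetric simple exclusion process on a segment with a reservoir at each end. It holds for all positive values of the four boundary rates. Each bond may carry its own conductance, so the model need not be integrable. The dual is the dynamic ASEP of \cite{IRF}, supplemented with jumps at the two endpoints.

The symmetric process with reservoirs has a dual whose particles are absorbed at the ends \cite{Spohn,GKRV}, and much of what is known about its steady state comes from this. ASEP without reservoirs is self-dual \cite{Schutz97,BCS}. Combining asymmetry with two general reservoirs has remained an open problem. Ohkubo \cite{Ohkubo} found that a direct extension of the symmetric construction leads to complicated boundary terms. Kuan \cite{Kuan1,Kuan2} proved dualities with one reservoir. Barraquand and Corwin \cite{BarraquandCorwin} gave a duality under Liggett's condition on the rates, with a functional that involves the integrated current. Sch\"utz \cite{Schutz23} found a reverse duality with a system of shocks on a submanifold of the rates.

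We take our approach from Borodin and Corwin \cite{BC}. They showed that products built from the two exponentials $q^{s_x/2}$ and $q^{-s_x/2}$ of a height function make ASEP dual to a whole family of height-dependent processes. The family is indexed by a parameter which ASEP itself does not see. We treat ASEP as the primary process and use this free parameter to diagonalize one reservoir. The other reservoir then becomes a height-dependent jump of the endpoint.

The algebra behind this has precedents. The bulk identity is a form of Baxter's vertex-face correspondence \cite{Baxter}, and Groenevelt and Wagenaar \cite{GW} proved a $q$-Krawtchouk duality of the same type on a closed segment. Changes of basis that diagonalize one boundary appear in \cite{CLSW} for the XXZ chain. De Gier and Nichols \cite{dGN} used such a basis for the two-boundary Temperley--Lieb algebra and computed its Gram determinant. What is new here, as far as we know, is that the resulting matrix can be made into a Markov generator for all rates, together with the consequences below.

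Our second result concerns reversibility. The symmetric process with unequal reservoirs can be mapped to an equilibrium system \cite{TKL,FGK}. Theorem \ref{thm.spectrum} says exactly when a hidden reversibility survives the asymmetry. With the usual names for the rates, the spectrum on $N$ sites is real for all conductances if and only if
$$\alpha\beta\le q^{N-2}\gamma\delta .$$
This covers every case in which the reservoirs drive the current against the bias. When the inequality is strict, the eigenvalues obey a min-max principle and the current obeys a Dirichlet principle (Theorem \ref{thm.current}), although the process is in general not reversible.

Our third result (Theorem \ref{thm.weak}) applies this to weak asymmetry. Fluctuations in that regime were studied in \cite{DELO,GLM}, but convergence of fluctuations does not locate the eigenvalues of a non-reversible generator. Predictions for the eigenvalues of open ASEP have come from the Bethe ansatz (see, e.g., \cite{dGE}), which requires equal conductances. When the current opposes the bias, we prove that the low-lying eigenvalues converge, with multiplicities, to the sums of the decay rates of the viscous Burgers equation.

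The duality is much less informative when $\alpha\beta>q^{N-2}\gamma\delta$, a range which contains the usual low density, high density and maximal current phases. There our dual has infinitely many states and the functional is unbounded. We obtain no absorption formula and no spectral asymptotics in that range.

\subsubsection*{Outline}
Section \ref{sec.main} states the results and gives the short proof of Theorem \ref{thm.current}. The duality is proved in Section \ref{sec.duality}. Section \ref{sec.spectrum} proves Theorem \ref{thm.spectrum} and its complement for equal conductances, Theorem \ref{thm.hom}. Section \ref{sec.weak} treats weak asymmetry.

\section{Main results}\label{sec.main}

\subsection{Open ASEP}
Fix $N\ge2$, $q\in(0,1)$, fugacities $\lambda,\mu>0$ and conductances $c_0,\ldots,c_N>0$.

\begin{definition}
{\it Open ASEP} is the Markov process $\eta(t)\in\{0,1\}^N$ with generator $L=\sum_{x=0}^Nc_xL_x$. For $1\le x\le N-1$, the generator $L_x$ changes $(\eta_x,\eta_{x+1})$ from $(1,0)$ to $(0,1)$ at rate $1$, and back at rate $q$. At rate $1$, the generator $L_0$ replaces $\eta_1$ by a Bernoulli variable of mean $\lambda/(1+\lambda)$. The generator $L_N$ does the same to $\eta_N$, with mean $\mu/(1+\mu)$.
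\end{definition}

Particles thus enter and leave on the left at rates $\alpha,\gamma$, and on the right at rates $\delta,\beta$, where
$$
\alpha=\frac{c_0\lambda}{1+\lambda},\qquad \gamma=\frac{c_0}{1+\lambda},\qquad \delta=\frac{c_N\mu}{1+\mu},\qquad \beta=\frac{c_N}{1+\mu}.
$$
All positive rates arise this way. We write $\langle\cdot\rangle$ for stationary expectation and $J=c_N\big\langle\eta_N-\frac{\mu}{1+\mu}\big\rangle$ for the stationary current. The process is reversible when $\lambda=q^{N-1}\mu$, and for smaller $\lambda$ the current is negative (see \eqref{eq.ohm}). We call the parameters {\it uphill} if they satisfy the slightly weaker condition
\begin{equation}\label{eq.uphill}
\lambda<q^{N-2}\mu,\qquad\textrm{that is,}\qquad \alpha\beta<q^{N-2}\gamma\delta,
\end{equation}
and {\it downhill} otherwise.

\subsection{Dynamic ASEP with moving endpoints}
A {\it path} is a vector $s=(s_0,\ldots,s_N)$ with $s_0\in2\Z$ and $s_x-s_{x-1}=\pm1$. Its $x$-th step is {\it up} or {\it down} according to this sign. Put $k_x=(x-s_x)/2$, which increases by one at each down step. For $k\in\Z$ let
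\begin{equation}\label{eq.ends}
\ell_k=\frac{\lambda(q^k-1)(1-q^{1-k})}{(1+\lambda)(\lambda q^k+q^{1-k})},\qquad
r_k=\frac{(1-q^k)(\mu q^{N-1-k}-\lambda)}{(1+\mu)(\lambda q^k+q^{N-1-k})}.
\end{equation}

\begin{definition}\label{def.dual}
The {\it dual process} $s(t)$, with generator $Q$, makes the following jumps.
\begin{itemize}
\item If $1\le x\le N-1$ and $s_{x-1}=s_{x+1}=h$, then $s_x$ jumps
\begin{equation}\label{eq.bulk}
h+1\mapsto h-1\ \textrm{ at rate }\ c_x\,\frac{\lambda+q^{h+1}}{\lambda+q^h},\qquad
h-1\mapsto h+1\ \textrm{ at rate }\ c_x\,\frac{q\lambda+q^{h}}{\lambda+q^h}.
\end{equation}
\item By a jump of $s_0$, the first step turns from up to down at rate $c_0\ell_{k_1}$, and from down to up at rate $c_0(1-\ell_{k_1})$.
\item By a jump of $s_N$, the last step turns from up to down at rate $c_Nr_{k_{N-1}}$, and from down to up at rate $c_N(1-r_{k_{N-1}})$.
\end{itemize}
In the downhill case the states are the paths with $k_N\le0$. In the uphill case they are the $2^N$ paths with $s_0=0$ and a cemetery $\partial$, and any jump of $s_0$ leads to $\partial$.
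\end{definition}

The rates \eqref{eq.bulk} are those of dynamic ASEP with dynamic parameter $\lambda$. Since $\ell_0=\ell_1=0$, the uphill dual is killed at rate $c_0$ exactly when its first step is down. In both cases the path $o=(0,1,\ldots,N)$ is absorbing.

\subsection{Markov duality}
Give the steps of a path the weights
\begin{equation}\label{eq.w}
w_x(s)=\begin{cases} q^{(x-s_x)/2}&\textrm{if step $x$ is up},\\ -\lambda^{-1}q^{(x+s_x)/2}&\textrm{if step $x$ is down},\end{cases}
\qquad\textrm{and let}\qquad W(s;\eta)=\prod_{x=1}^Nw_x(s)^{\eta_x}.
\end{equation}
Set $M=N$ in the uphill case and $M=0$ in the downhill case, and define
$$
F(k)=\prod_{i=k+1}^{0}\frac{1+\lambda q^i}{1-q^{1-i}},\qquad
G(k)=\prod_{i=k}^{M-1}\frac{1-\lambda^{-1}\mu q^{N-1-i}}{1+\mu q^i}.
$$
The duality functional is $D(s;\eta)=F(k_0)\,G(k_N)\,W(s;\eta)$, with $D(\partial;\eta)=0$.

\begin{theorem}\label{thm.duality}
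For all parameters, the rates in Definition \ref{def.dual} are nonnegative and bounded, and no jump leaves the state space. We have $LD=QD$, where $L$ acts on $\eta$ and $Q$ acts on $s$. For all $t\ge0$,
\begin{equation}\label{eq.dual}
\EE_\eta\big[D(s;\eta(t))\big]=\EE_s\big[D(s(t);\eta)\big].
\end{equation}
The functions $D(s;\cdot)$ and the constants span all functions of $\eta$, so \eqref{eq.dual} determines the law of $\eta(t)$.
\end{theorem}

The proof is in Section \ref{sec.duality}.

\begin{remark}
The functional of \cite{BC} is built from $\mathbf f(h)=\lambda^{1/2}q^{-h/2}-\lambda^{-1/2}q^{h/2}$. Our weights are discrete derivatives of the same transform: if $f_x=\lambda^{-1/2}q^{x/2}\mathbf f(s_x)$, then $(1-q)w_x=f_x-qf_{x-1}$.

In the uphill case, regard down steps as particles. As $q\to1$ they perform symmetric exclusion, $r_k\to0$, and we recover the classical absorbing dual. For $q<1$, a nonempty system can also create particles at the right end.
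\end{remark}

\subsection{Hidden reversibility}
Assume \eqref{eq.uphill}. The {\it level} of a path is its number $k_N$ of down steps. Paths of positive level are transient, since a down step can travel to the left end. The only state which can jump to $o$ is the path $s^*$ whose only down step is the last, and it does so at rate $c_N$. Define a measure on transient states by
\begin{equation}\label{eq.pi}
\pi(s)=p(k_N)\prod_{x=1}^NK(s_{x-1},s_x),\qquad K(h,h+1)=\frac{q^h}{\lambda+q^h},\quad K(h,h-1)=\frac{\lambda}{\lambda+q^h},
\end{equation}
where $p$ is fixed by $\pi(s^*)=1$ and
\begin{equation}\label{eq.p}
\lambda(1-r_k)\,p(k+1)=q^{N-1-2k}\,r_k\,p(k),\qquad 1\le k\le N-1.
\end{equation}
Here $K$ is the kernel which generates the stationary data in \cite{BC}. Condition \eqref{eq.uphill} gives $0<r_k<1$ for these $k$, so $\pi$ is positive. It does not depend on the conductances.

\begin{lemma}\label{lem.rev}
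For transient $s,s'$ we have $\pi(s)Q(s,s')=\pi(s')Q(s',s)$.
\end{lemma}
\begin{proof}
Multiply the two rates in \eqref{eq.bulk} by $K(h,h+1)K(h+1,h)$ and $K(h,h-1)K(h-1,h)$ respectively. Both products equal $c_x\lambda q^h(\lambda+q^h)^{-2}$. For jumps of $s_N$ the claim is \eqref{eq.p}, because $s_{N-1}=N-1-2k_{N-1}$.
\end{proof}

For a function $\psi$ on states with $\psi(\partial)=0$, let
$$
\cE(\psi)=\sum_{\{s,s'\}}\pi(s)Q(s,s')\big(\psi(s)-\psi(s')\big)^2.
$$
The sum is over unordered pairs which contain a transient state, called $s$. The form $\cE$ is a linear combination of fixed nonnegative forms, with coefficients $c_0,\ldots,c_N$.

\begin{theorem}\label{thm.spectrum}
\begin{enumerate}
\item In the uphill case $-L$ is diagonalizable, with real eigenvalues $0<\theta_1\le\cdots\le\theta_{2^N-1}$ and $0$. The $\theta_i$ are the min-max values of $\cE(\psi)/\sum_s\pi(s)\psi(s)^2$ on $\{\psi(o)=0\}$. Each $\theta_i$ is nondecreasing in every conductance, and $\theta_1+\cdots+\theta_i$ is concave in $(c_0,\ldots,c_N)$.
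\item For given $N,q,\lambda,\mu$, the spectrum of $L$ is real for all $c_0,\ldots,c_N>0$ if and only if $\lambda\le q^{N-2}\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
The spectrum of a finite dual with a spanning functional contains that of $L$. So beyond the threshold in (2) there are conductances for which no such dual is reversible up to absorption. In the other direction, continuity shows that the spectrum is real whenever $\alpha\beta=0$. This includes the reverse bias phase of \cite{BECE}.
\end{remark}

\begin{theorem}\label{thm.current}
In the uphill case, let $H(s)$ be the probability that the dual started from $s$ ends at $o$. Then $\langle D(s;\cdot)\rangle=G(0)H(s)$, and
\begin{equation}\label{eq.ohm}
J=\Big(\frac{\lambda}{\lambda+q^{N-1}}-\frac{\mu}{1+\mu}\Big)\,\cC,\qquad \cC=\min\big\{\cE(\psi):\psi(o)=1\big\}.
\end{equation}
In particular $|J|$ is nondecreasing and concave in the conductances. If $J\neq0$, then $1/|J|$ is concave in the resistances $1/c_x$.
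\end{theorem}
\begin{proof}
Letting $t\to\infty$ in \eqref{eq.dual} gives the first claim. By Lemma \ref{lem.rev}, $H$ is the voltage in the network with energy $\cE$ when $o$ is held at $1$ and $\partial$ at $0$. Thus $\cC$ is the current through the only edge at $o$, which is $c_N(1-H(s^*))$.

Let $w=-q^{N-1}/\lambda$. Then $D(s^*;\eta)=G(1)w^{\eta_N}$ and $G(0)/G(1)=(1+\mu w)/(1+\mu)$. So the first claim at $s^*$ reads
$$1+(w-1)\langle\eta_N\rangle=\frac{1+\mu w}{1+\mu}H(s^*).$$
This rearranges to $J=\frac{1+\mu w}{(1+\mu)(1-w)}\,\cC$, which is \eqref{eq.ohm}. Finally, $\cC$ is a minimum of nondecreasing linear functions of the conductances. By Thomson's principle \cite[Chapter 2]{LP}, $1/\cC$ is the least energy of a unit flow from $o$ to $\partial$, so it is a minimum of linear functions of the resistances.
\end{proof}

With equal bulk conductances the construction also applies to the transpose of $L$. This gives a second region of real spectrum. Let $a_+>0>a_-$ be the roots of $\alpha a^2-(1-q-\alpha+\gamma)a-\gamma$, and let $b_+>0>b_-$ be those of $\beta b^2-(1-q-\beta+\delta)b-\delta$.

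\begin{theorem}\label{thm.hom}
Let $c_1=\cdots=c_{N-1}=1$. If $a_+b_+q^{N-1}>1$, then $L$ is diagonalizable with real spectrum. If $a_+b_+q^n=1$ for some $n\in\{0,\ldots,N-1\}$, the same holds on an invariant space of signed measures of dimension $\sum_{j\le n}\binom Nj$.
\end{theorem}

The invariant spaces at $a_+b_+q^n=1$ are familiar from the theory of shocks \cite{KJS,Schutz23}. The theorem needs no condition on $a_-$ and $b_-$.

\subsection{Weak asymmetry}
Fix $\nu>0$, fugacities with $\lambda<e^{-\nu}\mu$, and a continuous function $c:[0,1]\to(0,\infty)$. Put
$$
\rho(y)=\frac{\lambda}{\lambda+e^{-\nu y}},\qquad \chi(y)=\frac{\rho(y)(1-\rho(y))}{\rho(1)(1-\rho(1))},\qquad \kappa=\nu\Big(\frac{\mu}{1+\mu}-\rho(1)\Big)>0.
$$
Let $d\sigma=\chi\,dy$ and $AZ=\chi^{-1}(c\chi Z')'$. We need the eigenvalue problem
\begin{equation}\label{eq.SL}
AZ=-\omega Z,\qquad Z(0)=0,\qquad \kappa\, c(1)Z'(1)=-\omega Z(1).
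\end{equation}
On $V=\{Z\in H^1[0,1]:Z(0)=0\}$ its weak form is
$$
\int cZ'Y'\,d\sigma=\omega\,[Z,Y],\qquad [Z,Y]:=\int ZY\,d\sigma-\kappa^{-1}Z(1)Y(1).
$$
The left-hand side is an inner product on $V$, and $[\cdot,\cdot]$ is compact and nondegenerate. Hence the eigenfunctions $Z_0,Z_1,\ldots$ form a basis of $V$ which is orthogonal for both forms. The form $[\cdot,\cdot]$ is positive on $\{Z(1)=0\}$ and negative on suitable functions concentrated near $1$. So exactly one eigenvalue is negative: $\omega_0<0<\omega_1\le\omega_2\le\cdots\to\infty$.

For a nonzero, finitely supported sequence $\vec n=(n_1,n_2,\ldots)$ of nonnegative integers, set
$$\Theta(\vec n)=\sum_{k\ge1}n_k(\omega_k-\omega_0).$$
Let $\Theta_1\le\Theta_2\le\cdots$ list these numbers with multiplicity.

\begin{theorem}\label{thm.weak}
Let $q=e^{-\nu/N}$ and $c_x=c(x/N)$. Then $\lim_{N\to\infty}N^2\theta_i=\Theta_i$ for every $i\ge1$. In particular, the spectral gap is $(\omega_1-\omega_0+o(1))N^{-2}$.
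\end{theorem}

\begin{remark}
Let $u=\partial_yh$, where $\partial_th=c\,(\partial_yu-\nu u(1-u))$ and $u$ equals the reservoir densities at $0$ and $1$. This is the viscous Burgers equation. Differentiation shows that $Z=(1-u/\rho)e^{\nu h}$, a variant of the Cole--Hopf transform, satisfies $\partial_tZ=AZ$ with $Z(0)=0$ and $\partial_tZ(1)=\kappa c(1)Z'(1)$. Thus the numbers $\omega_k-\omega_0$ are the decay rates of that equation. The proof does not use this.
\end{remark}

\section{Proof of Theorem \ref{thm.duality}}\label{sec.duality}

As in \cite{BC}, the duality reduces to local identities. For $w\in\R$, let $\phi_w$ be the function on $\{0,1\}$ with $\phi_w(0)=1$ and $\phi_w(1)=w$.

\begin{lemma}\label{lem.local}
\begin{enumerate}
\item If $w'\ne qw$, a bulk generator acts on its two sites by
$$
L_x(\phi_w\otimes\phi_{w'})=\frac{q(w'-w)}{w'-qw}\big(\phi_{w'/q}\otimes\phi_{qw}-\phi_w\otimes\phi_{w'}\big).
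$$
\item Let $R$ resample one site at rate $1$ with mean $\bar\eta=z/(1+z)$, and let $m(w)=(1+zw)/(1+z)$. If $w\neq w'$, then
$$
R\phi_w=\frac{w-1}{w-w'}\big(m(w)\phi_{w'}-m(w')\phi_w\big).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), both sides vanish at $(0,0)$ and $(1,1)$. Both equal $w'-w$ at $(1,0)$ and $q(w-w')$ at $(0,1)$. For (2), write $\phi_w(\eta)=m(w)+(w-1)(\eta-\bar\eta)$ and note that
\begin{equation}\label{eq.m}
m(w)(w'-1)-m(w')(w-1)=w'-w.
\end{equation}
Both sides then equal $-(w-1)(\eta-\bar\eta)$.
\end{proof}

Set $\tau(w,w')=(w-1)m(w')/(w-w')$. By part (2),
\begin{equation}\label{eq.flip}
g\,m(w)=g'm(w')\quad\Longrightarrow\quad R(g\phi_w)=\tau(w,w')\,(g'\phi_{w'}-g\phi_w).
\end{equation}
By \eqref{eq.m}, $\tau(w,w')+\tau(w',w)=1$. Also $\tau(w',w)>0$ whenever $w>0>w'$. We now match each $c_xL_x$ with the jumps of $s_x$.

\smallskip\noindent{\it The bulk:} If steps $x$ and $x+1$ agree, then $w_x=w_{x+1}$, so $L_xD=0$, and $s_x$ cannot jump. Otherwise let $h=s_{x-1}=s_{x+1}$, $u=q^{(x-1-h)/2}$ and $v=-\lambda^{-1}q^{(x-1+h)/2}$. The pair $(w_x,w_{x+1})$ is $(u,qv)$ at a local maximum and $(v,qu)$ at a local minimum. The map $(w,w')\mapsto(w'/q,qw)$ exchanges these pairs, and no other factor of $D$ depends on $s_x$. The coefficients in Lemma \ref{lem.local}(1) are
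$$
\frac{u-qv}{u-v}=\frac{\lambda+q^{h+1}}{\lambda+q^h}\qquad\textrm{and}\qquad\frac{qu-v}{u-v}=\frac{q\lambda+q^h}{\lambda+q^h},
$$
in agreement with \eqref{eq.bulk}. Both lie in $[q,1]$.

\smallskip\noindent{\it The right end:} Let $k=k_{N-1}$ and $z=\mu$. If the last step is up, its weight is $w=q^k$ and $k_N=k$. If it is down, its weight is $w'=-\lambda^{-1}q^{N-1-k}$ and $k_N=k+1$. We have $\tau(w,w')=r_k$, so $r_k<1$. By the definition of $G$, we have $G(k)m(w)=G(k+1)m(w')$ for $k<M$. Now \eqref{eq.flip}, applied in both directions, gives the required identity. The only remaining case is $k=M=0$. There the last step is up with $w=1$, and both $L_ND$ and $r_0$ vanish. In particular the downhill dual keeps $k_N\le0$.

In the uphill case $0\le k\le N-1$, and for $k\ge1$ both factors in the numerator of $r_k$ are positive. In the downhill case $k\le0$, and for $k\le-1$ both are negative. So $r_k\ge0$ in all states.

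\smallskip\noindent{\it The left end:} Let $k=k_1$ and $z=\lambda$. If the first step is up, its weight is $w=q^k$ and $k_0=k$. If it is down, its weight is $w'=-\lambda^{-1}q^{1-k}$ and $k_0=k-1$. We have $\tau(w,w')=\ell_k$. In the downhill case $k\le0$, so $0\le\ell_k<1$ and $F(k)m(w)=F(k-1)m(w')$, and \eqref{eq.flip} applies. In the uphill case the first weight is $1$ or $-1/\lambda$. Since $R\phi_1=0$ and $R\phi_{-1/\lambda}=-\phi_{-1/\lambda}$, the operator $c_0L_0$ acts as the prescribed killing.

\smallskip
This proves $LD=QD$, and hence $L^nD=Q^nD$ for all $n$. Summing the exponential series gives \eqref{eq.dual} in the uphill case. In the downhill case, with constants depending on the parameters,
$$
F(k_0)\le C^{|k_0|}q^{-k_0^2/2},\qquad |G(k_N)|\le C^{|k_N|}q^{k_N^2/2},\qquad |W|\le C^{1+|k_0|}.
$$
Since $0\le k_N-k_0\le N$, this gives $|D|\le C_1^{1+|k_0|}$ for some $C_1\ge 1$. The rates are bounded and a jump changes $k_0$ by at most one. So $Q$ is a bounded operator on functions of this growth, its exponential series is the semigroup, and \eqref{eq.dual} follows again.

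For fixed $s_0$, the $2^N$ functions $W(s;\cdot)$ form a basis. This follows by induction on $N$, since the two continuations of a path have different last weights and so span all functions of the last site. In the uphill case take $s_0=0$. Then $G(k_N)\ne0$ for $s\ne o$, and $W(o;\cdot)=1$. In the downhill case take $s_0=2N$. Then all $2^N$ paths are states, and $F,G$ do not vanish. This proves the last claim. \qed

\section{Proof of Theorems \ref{thm.spectrum} and \ref{thm.hom}}\label{sec.spectrum}

\begin{proof}[Proof of Theorem \ref{thm.spectrum}]
In the uphill case the $D(s;\cdot)$ with $s$ transient form a basis of the functions modulo constants. By Theorem \ref{thm.duality}, the matrix of $L$ on this quotient is the transpose of $Q$ restricted to transient states. By Lemma \ref{lem.rev}, the restriction of $-Q$ is self-adjoint in $\ell^2(\pi)$, with form $\cE$ on $\{\psi(o)=0\}$. It is positive definite because the states are transient. The eigenvalue $0$ of the constants therefore does not occur in the quotient, and $L$ is diagonalizable. Monotonicity follows from the min-max principle. The sum $\theta_1+\cdots+\theta_i$ is the least trace of $\cE$ on an $i$-dimensional subspace, so it is a minimum of linear functions of the conductances. This proves (1). By continuity in $\lambda$, it also proves the sufficiency in (2).

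Now let $\lambda>q^{N-2}\mu$, so that $r_1<0$, and suppose that the spectrum is real for all positive conductances. We work in the basis $W(s;\cdot)$ with $s_0=0$. The computations of Section \ref{sec.duality} give the following, for all parameters.
\begin{itemize}
\item $L_0$ is diagonal, with entry $0$ or $-1$ according to the first step.
\item For $1\le x\le N-1$, $L_x$ changes only $s_x$. Its diagonal entry is $0$ if steps $x$ and $x+1$ agree, and is negative otherwise.
\item $L_N$ has $2\times2$ blocks indexed by the last step (up, down). The diagonal entries are $-r_k$ and $-(1-r_k)$, where $k=k_{N-1}$. The determinant is zero, so the off-diagonal entries have product $r_k(1-r_k)$.
\end{itemize}

We use first order perturbation theory \cite[Chapter II, \S2.3]{Kato}. Suppose a matrix $X$ has a semisimple eigenvalue $\xi$ with spectral projection $\Pi$. Then the eigenvalues of $X+\epsilon Y$ near $\xi$ are $\xi+\epsilon\xi'+o(\epsilon)$, where $\xi'$ runs over the spectrum of the compression $\Pi Y\Pi$ to the range of $\Pi$. So if $X+\epsilon Y$ has real spectrum for all $\epsilon>0$, then so does this compression.

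Let $U_x$ be spanned by the paths whose first $x$ steps agree with the word consisting of $N-2$ up steps followed by one down step. We claim that for $1\le x\le N-1$, the compression of $\sum_{y\ge x}c_yL_y$ to $U_x$ has real spectrum for all positive conductances. For $x=1$, take $X=L_0$. To pass from $x$ to $x+1$, take for $X$ the compression of $L_x$ to $U_x$. It is diagonal, and its two eigenvalues are distinguished by step $x+1$. So $U_{x+1}$ is one of its eigenspaces, and the claim follows.

The space $U_{N-1}$ has dimension two, and $k_{N-1}=1$ on it. The compression of $L_{N-1}$ is $\mathrm{diag}(-d,0)$ with $d>0$. Choose $c_N=1$ and $c_{N-1}=(1-2r_1)/d>0$. The compression of $c_{N-1}L_{N-1}+L_N$ then has both diagonal entries equal to $r_1-1$. Its off-diagonal entries have product $r_1(1-r_1)<0$. Its eigenvalues are not real, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hom}]
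View signed measures as functions of $\eta$. The transpose of a bulk generator is $\widetilde L_x+(1-q)(\eta_{x+1}-\eta_x)$, where $\widetilde L_x$ is $L_x$ with left and right exchanged. With equal conductances the extra terms telescope. Hence $L^{\mathsf T}=\sum_{x=1}^{N-1}\widetilde L_x+B+B'$, where $B$ acts on site $1$ and $B'$ on site $N$ by
$$
B=\begin{pmatrix}-\alpha&\gamma\\ \alpha&q-1-\gamma\end{pmatrix},\qquad B'=\begin{pmatrix}-\delta&\beta\\ \delta&1-q-\beta\end{pmatrix}.
$$
The eigenvectors of $B'$ are $\phi_{b_+}$ and $\phi_{b_-}$. We have $-1<b_-<0$, because the polynomial defining $b_\pm$ equals $1-q$ at $-1$.

Reverse the order of the sites. Use the basis \eqref{eq.w} with $s_0=0$, but with weight $b_+q^{k_x}$ on up steps and $b_-q^{x-k_x}$ on down steps. Then $B'$ is diagonal. A common factor in the weights does not affect Lemma \ref{lem.local}(1), so the bulk acts by \eqref{eq.bulk} with $\lambda$ replaced by $-b_+/b_-$. Both parts are symmetric with respect to \eqref{eq.pi}, with this replacement and any positive $p$.

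The operator $B$ now acts on the last step. Its two possible weights are $w=b_+q^k$ and $w'=b_-q^{N-1-k}$, where $k=k_{N-1}$. The coefficient of $\phi_{w'}$ in $B\phi_w$ is
$$
\frac{(B\phi_w)(1)-w(B\phi_w)(0)}{w'-w}=\frac{P(w)}{w-w'},\qquad P(w)=\gamma w^2+(1-q-\alpha+\gamma)w-\alpha .
$$
So the off-diagonal entries of the block have product $-P(w)P(w')/(w-w')^2$. The convex polynomial $P$ is negative at $-1$ and $0$, and its positive root is $1/a_+$. The product therefore has the sign of $a_+b_+q^k-1$. When it is positive, a positive choice of $p(k+1)/p(k)$ symmetrizes the block. This proves the first claim.

If $a_+b_+q^n=1$, then $P(w)=0$ at $k=n$. So the paths of level at most $n$ span an invariant space, and the blocks with $k<n$ are symmetrized as before.
\end{proof}

\section{Proof of Theorem \ref{thm.weak}}\label{sec.weak}

We state two lemmas, deduce the theorem from them, and then prove them. Condition \eqref{eq.uphill} holds for large $N$. For $\psi$ vanishing at $o$ and $\partial$, put
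$$\|\psi\|_N^2=N^{-1}\sum_s\pi(s)\psi(s)^2,\qquad \cE_N(\psi)=N\cE(\psi).$$
The $N^2\theta_i$ are the min-max values of $\cE_N/\|\cdot\|_N^2$.

The limiting objects are sequences $\psi=(\psi_j)_{j\ge1}$ of symmetric functions on $[0,1]^j$, with
$$
\|\psi\|^2=\sum_{j\ge1}\frac{\kappa^{j-1}}{j}\int\psi_j^2\,d\sigma^{\otimes j},\qquad
\cE_\infty(\psi)=\sum_{j\ge1}\frac{\kappa^{j-1}}{j}\int\sum_{i=1}^jc(y_i)(\partial_i\psi_j)^2\,d\sigma^{\otimes j}.
$$
Let $\cH$ be the Hilbert space with this norm, and write $(\cdot,\cdot)$ for its inner product. Let $\cD$ consist of those $\psi\in\cH$ with all $\psi_j\in H^1$, $\cE_\infty(\psi)<\infty$, and
\begin{equation}\label{eq.bc}
\psi_j(y_1,\ldots,y_{j-1},0)=0,\qquad \psi_j(y_1,\ldots,y_{j-1},1)=\psi_{j-1}(y_1,\ldots,y_{j-1}),\qquad \psi_0:=0.
\end{equation}

\begin{lemma}\label{lem.limit}
The space $\cH$ has an orthogonal basis of vectors $e_{\vec n}\in\cD$ such that $\cE_\infty(e_{\vec n},\psi)=\Theta(\vec n)(e_{\vec n},\psi)$ for all $\psi\in\cD$. There is a continuous $\bar g>0$ with $\kappa\int\bar g^2d\sigma<1$ such that, for every $j$, the $j$-th component of $e_{\vec n}$ and its first partial derivatives are bounded by $C_{\vec n}\prod_{i\le j}\bar g(y_i)$.
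\end{lemma}

\begin{lemma}\label{lem.conv}
\begin{enumerate}
\item There are functions $e^N_{\vec n}$ whose mutual inner products for $\|\cdot\|_N$ and $\cE_N$ converge to those of the $e_{\vec n}$ for $\|\cdot\|$ and $\cE_\infty$.
\item Let $\psi^{N,1},\ldots,\psi^{N,i}$ be orthonormal for $\|\cdot\|_N$, with $\cE_N(\psi^{N,l})$ bounded in $N$. Every subsequence has a further subsequence for which there are orthonormal $\psi^1,\ldots,\psi^i\in\cD$ satisfying
$$\cE_\infty\Big(\sum_lt_l\psi^l\Big)\le\liminf\cE_N\Big(\sum_lt_l\psi^{N,l}\Big)\qquad\textrm{for all }t\in\R^i.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.weak}]
Use as test functions the $e^N_{\vec n}$ belonging to $\Theta_1,\ldots,\Theta_i$. The min-max principle gives $\limsup N^2\theta_i\le\Theta_i$.

By Lemma \ref{lem.limit} and Bessel's inequality for $\cE_\infty$, every $\psi\in\cD$ satisfies
$$\cE_\infty(\psi)\ge\sum_{\vec n}\Theta(\vec n)\,(\psi,e_{\vec n})^2/\|e_{\vec n}\|^2.$$
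So every $i$-dimensional subspace of $\cD$ contains a unit vector of energy at least $\Theta_i$. Apply Lemma \ref{lem.conv}(2) to the first $i$ eigenfunctions of the dual, along a subsequence which realizes $\liminf N^2\theta_i$. This gives $\liminf N^2\theta_i\ge\Theta_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.limit}]
Let $\mathcal B$ be the ball $\{g:\kappa\int g^2d\sigma<1\}$ in $L^2(\sigma)$. For $g\in\mathcal B$, let $g^\otimes\in\cH$ have components $g(y_1)\cdots g(y_j)$. Then
\begin{equation}\label{eq.log}
(g^\otimes,\tilde g^\otimes)=-\kappa^{-1}\log\Big(1-\kappa\int g\tilde g\,d\sigma\Big).
\end{equation}
Normalize the solutions of \eqref{eq.SL} so that $[Z_0,Z_0]=-1$, $Z_0(1)>0$, and $[Z_k,Z_k]=1$ for $k\ge1$. For finitely many small variables $\epsilon_k$, set
$$
Z_\epsilon=Z_0+\sum_{k\ge1}\epsilon_kZ_k,\qquad g_\epsilon=Z_\epsilon/Z_\epsilon(1).
$$
The inequality $[Z_0,Z_0]<0$ says exactly that $g_0\in\mathcal B$. Define $e_{\vec n}$ to be the coefficient of $\prod_k\epsilon_k^{n_k}$ in $g_\epsilon^\otimes$.

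Take $\bar g$ to be $|g_0|$ plus a small positive constant. For small complex $\epsilon$ we have $|g_\epsilon|\le\bar g$ and $|g_\epsilon'|\le C\bar g$, so Cauchy's estimates give the stated bounds. Since $g_\epsilon(0)=0$, $g_\epsilon(1)=1$ and $\vec n\ne0$, the conditions \eqref{eq.bc} hold. Thus $e_{\vec n}\in\cD$.

\smallskip\noindent{\it Orthogonality:} We have
$$
1-\kappa\int g_\epsilon g_{\epsilon'}\,d\sigma=\frac{-\kappa[Z_\epsilon,Z_{\epsilon'}]}{Z_\epsilon(1)Z_{\epsilon'}(1)}=\frac{\kappa\,(1-\sum_k\epsilon_k\epsilon_k')}{Z_\epsilon(1)Z_{\epsilon'}(1)}.
$$
By \eqref{eq.log}, $(g_\epsilon^\otimes,g_{\epsilon'}^\otimes)$ equals $-\kappa^{-1}\log(1-\sum_k\epsilon_k\epsilon'_k)$ plus terms which depend on only one of $\epsilon,\epsilon'$. Comparing coefficients shows that the $e_{\vec n}$ are orthogonal and nonzero.

\smallskip\noindent{\it The eigenrelation:} Let $g=g_\epsilon$ and $\psi\in\cD$. By symmetry, the $j$ terms in the $j$-th summand of $\cE_\infty(g^\otimes,\psi)$ are equal. Integrate the last of them by parts in $y_j$. By \eqref{eq.bc} and $\chi(1)=1$, the boundary term is $\kappa^{j-1}c(1)g'(1)\int g^{\otimes(j-1)}\psi_{j-1}\,d\sigma^{\otimes(j-1)}$. Moving it to the preceding summand gives
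\begin{equation}\label{eq.parts}
\cE_\infty(g^\otimes,\psi)=\sum_{j\ge1}\kappa^{j-1}\int\big(\kappa c(1)g'(1)g-Ag\big)(y_j)\prod_{i<j}g(y_i)\;\psi_j\,d\sigma^{\otimes j}.
\end{equation}
All the sums converge absolutely because $g\in\mathcal B$. Let $T=\sum_{k\ge1}(\omega_k-\omega_0)\epsilon_k\partial_{\epsilon_k}$. By \eqref{eq.SL},
$$
AZ_\epsilon=-(T+\omega_0)Z_\epsilon,\qquad \kappa c(1)Z_\epsilon'(1)=-(T+\omega_0)Z_\epsilon(1).
$$
Hence $\kappa c(1)g'(1)g-Ag=Tg$, and \eqref{eq.parts} equals $T(g_\epsilon^\otimes,\psi)$. Comparing coefficients gives the eigenrelation.

\smallskip\noindent{\it Completeness:} Suppose $\psi\in\cH$ is orthogonal to every $e_{\vec n}$. The function $\Phi(g)=(g^\otimes,\psi)$ is analytic on $\mathcal B$, and $\Phi(g_\epsilon)$ does not depend on $\epsilon$. So for each $l$, $\Phi$ is constant near $g_0$ in the convex set
$$\mathcal B\cap\{g\in\mathrm{span}(Z_0,\ldots,Z_l):g(1)=1\},$$
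and hence on all of this set. The union of these sets is dense in $\mathcal B$. Indeed, the $Z_k$ span a dense subspace of $V$, and $\{g\in V:g(1)=1\}$ is dense in $L^2(\sigma)$. Thus $\Phi$ is constant on $\mathcal B$. Its homogeneous parts vanish, and polarization gives $\psi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.conv}]
Describe a path of level $j$ by the positions $x_1<\cdots<x_j$ of its down steps. We first show that, uniformly for $j\le N^{1/3}$,
\begin{equation}\label{eq.piasym}
\pi(s)=\big(1+O(j^2/N)\big)\,(j-1)!\,\Big(\frac{\kappa}{N}\Big)^{j-1}\prod_{i=1}^j\chi(x_i/N).
\end{equation}
Start from $s^*$, move its particle from $N$ to $x_1$, create a second particle at $N$, move it to $x_2$, and so on. By Lemma \ref{lem.rev}, creating particle $i+1$ multiplies $\pi$ by
$$r_i/(1-r_i)=(i\kappa/N)\big(1+O(i/N)\big).$$
The ratio of the two rates in \eqref{eq.bulk} is $\zeta(h)/\zeta(h+1)$, where $\zeta(h)=q^h(\lambda+q^h)^{-1}(\lambda+q^{h-1})^{-1}$. So moving particle $i$ from $N$ to $x_i$ multiplies $\pi$ by
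$$\zeta(x_i+1-2i)/\zeta(N+1-2i)=\chi(x_i/N)\big(1+O(i/N)\big).$$
This proves \eqref{eq.piasym}. Note also that the rates \eqref{eq.bulk} equal $c(x/N)(1+O(1/N))$.

\smallskip\noindent{\it Part (1):} Let $j_*=\lfloor N^{1/3}\rfloor$. On a level $j\le j_*$, define $e^N_{\vec n}$ by evaluating the $j$-th component of $e_{\vec n}$ at $y_i=(x_i-1)/(N-1)$. Set it to zero on higher levels. On each fixed level, the inner products and the bulk energies are Riemann sums with the required limits, by \eqref{eq.piasym}. Choose $\vartheta$ with $\kappa\int\bar g^2d\sigma<\vartheta<1$. By Lemma \ref{lem.limit}, these sums are at most $Cj\vartheta^j$ for large $N$, so dominated convergence applies.

By \eqref{eq.bc}, jumps of the endpoints contribute nothing to $\cE_N$, except for those between levels $j_*$ and $j_*+1$. These contribute $O(Nj_*\vartheta^{j_*})$, which tends to zero.

\smallskip\noindent{\it Part (2), fixed levels:} Let $\psi^N$ be one of the given functions, and fix $j$. In the coordinates $z_i=x_i-i$, level $j$ is the set $0\le z_1\le\cdots\le z_j\le N-j$. Extend $\psi^N$ symmetrically to the grid $\{0,\ldots,N-j\}^j$, rescale the grid to $[0,1]^j$, and interpolate multilinearly. Call the result $\psi^N_j$. It depends linearly on $\psi^N$.

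Every edge of the grid corresponds to a bulk jump, and each jump accounts for at most $j!$ edges. By \eqref{eq.piasym}, $\psi^N_j$ is bounded in $H^1$. Along a diagonal subsequence, each $\psi_j^N$ converges to some $\psi_j$ weakly in $H^1$ and strongly in $L^2$, and its traces converge in $L^2$. The level $j$ parts of the inner products then converge, because grid points with two equal coordinates occupy a vanishing volume. By weak lower semicontinuity, the $j$-th summand of $\cE_\infty(\psi)$ is at most the lower limit of the bulk energy on level $j$. The same holds for linear combinations, and Fatou's lemma gives the energy inequality.

By \eqref{eq.piasym}, the jumps from level $j$ to $\partial$ contribute to $\cE_N$ at least a constant times $N$ times the mean square of $\psi^N$ on $\{x_1=1\}$. The jumps between levels $j$ and $j-1$ contribute at least a constant times $N$ times the mean square of
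$$\psi^N(x_1,\ldots,x_{j-1},N)-\psi^N(x_1,\ldots,x_{j-1}).$$
Both mean squares therefore tend to zero, which gives \eqref{eq.bc}.

\smallskip\noindent{\it Part (2), high levels:} To see that the limits are orthonormal, it remains to show that no mass escapes to high levels. Suppress the jumps of $s_N$, so that the level is conserved. Let $E_j$ be the lowest eigenvalue of the resulting form on level $j$. It is the exponential decay rate of the largest survival probability from that level.

We claim that $E_{j+1}\ge E_j$. Any path $s$ of level $j+1$ lies below a path $s'$ of level $j$, obtained by turning its last down step into an up step. Couple the processes started from $s$ and $s'$ so that they jump together at $x$ whenever they agree at $x-1$, $x$ and $x+1$. Suppose $s\le s'$ and $s_x=s'_x$. If $s$ has a local minimum at $x$, then so does $s'$. If $s'$ has a local maximum at $x$, then so does $s$. Thus the coupling preserves the order. Whenever the first step of $s'$ is down, so is that of $s$. With a common killing clock, $s$ is killed no later than $s'$, which proves the claim.

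Let $\omega_*>0$ be the minimum of $\int c(Z')^2d\sigma/\int Z^2d\sigma$ over $V$. Apply the compactness argument above on the single level $j$. The limit vanishes on all the faces $\{y_i=0\}$, so $\liminf N^2E_j\ge j\omega_*$. Dropping the jumps of $s_N$ only decreases $\cE_N$. Hence the levels from $j$ upwards contribute at most $\cE_N(\psi^N)/(N^2E_j)$ to $\|\psi^N\|_N^2$. The upper limit of this as $N\to\infty$ is $O(1/j)$, and the lemma follows.
\end{proof}

\end{document}
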